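# The exact limits of covariate adjustment for cluster-randomized experiments with cluster-dependent sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many cluster-randomized experiments observe only a random sample from each cluster, and its size may depend on treatment and on cluster characteristics. For this setting, Wang, Park, Small and Li (2024) proposed an estimator and described it as efficient when three nuisance functions are learned faster than $m^{-1/4}$ from $m$ clusters. We derive the efficient influence function of their model and show that the efficiency bound can be smaller than their variance by an arbitrarily large factor. The factor is about 18 in their own simulation design. We then determine when the bound can be reached. With no smoothness, rate or positivity conditions, we find the exact local minimax risk at every distribution in the model, and give one asymptotically normal estimator that attains it everywhere. This risk equals the efficiency bound for discrete cluster covariates but can exceed it for continuous ones. With $q$ continuous cluster covariates and Hölder exponents $\alpha$ and $\beta$ for the sample-size and within-cluster distributions, the risk falls to the efficiency bound if $\alpha+\beta>q/2$, and does not fall at all otherwise. The results cover cluster-average and individual-average treatment effects and allow unbounded cluster sizes.

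## 1 Introduction

In a cluster-randomized experiment, treatment is assigned to whole groups such as clinics or schools. Clusters are expensive to recruit, so the precision gained from baseline covariates matters. Often only some members of each cluster are measured, and their number is settled after randomization.

Wang, Park, Small and Li (2024; henceforth WPSL) formalized this situation as cluster-dependent sampling. Their Theorems 3 and 4 give an influence function, identify it as the efficient one, and construct an estimator with that influence function under rate conditions on three nuisance estimators. Their function is a valid influence function, but the efficiency claim needs amending. A random subsample of a random sample is again a random sample. Clusters with different observed sizes therefore carry information about the same distribution, and WPSL do not fully use this restriction. This leaves open both the efficiency bound and the precision achievable without rate conditions.

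Our first contribution is the efficient influence function. It is the unique influence function that is coherent under subsampling (Theorem 1). The function of WPSL is efficient for all outcome distributions exactly when the observed size is determined by baseline cluster characteristics (Proposition 1).

Our second contribution is an exact account of attainability. We construct an estimator that is asymptotically normal, with a consistent variance estimator, at every distribution in the model (Theorem 2). It is also locally minimax at every such distribution (Theorem 3). Two variants reach the efficiency bound under conditions on regressions that involve only cluster-level covariates, and the smoothness threshold for doing so is sharp. No estimator reaches the bound at all distributions, even pointwise (Corollary 1).

Several earlier results are close to ours. Balzer et al. (2019) and Su and Ding (2021) studied covariate adjustment with fully observed clusters, and Bugni et al. (2022) studied inference with subsampled clusters. Wang, Li and Wang (2024) averaged individual-level augmented scores over the sample. Their adjustment has the additive form whose optimal version appears below, and their efficiency result concerns conditionally independent individuals. Chen and Li (2026) carried the sampling model of WPSL over to pairwise estimands. Nevalainen et al. (2014) noted that noninformative sizes permit many weightings of clusters. To our knowledge, neither of our two bounds has been derived before.

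We also borrow techniques. The projection approach follows Robins et al. (1994). Wager et al. (2016) showed that randomization can remove rate conditions, and Portier and Segers (2019) studied growing families of control variates. Our residual products come from Donald and Newey (1994) and Cattaneo et al. (2018). Ritov and Bickel (1990) and Robins and Ritov (1997) showed that information bounds can be unattainable, and our random perturbations adapt those of Robins et al. (2009).

Section 2 sets up the model. Section 3 gives the efficient influence function and the estimators, and Section 4 establishes their optimality. Section 5 revisits the simulation of WPSL, and Section 6 concludes. All proofs are in the Supplementary Material.

## 2 Notation, estimands, and assumptions

A cluster has $N$ individuals and covariates $C\in\mathbb R^q$, and we write $Z=(N,C)$. Individual $j$ has a covariate vector $X_j$ and potential outcomes $Y_j(a)$, $a\in\{0,1\}$. We call $R_j(a)=\{X_j,Y_j(a)\}$ a *record*. Dropping $j$ denotes the sequence over the cluster, and $W=\{Z,X,Y(1),Y(0)\}$ is the complete data.

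The cluster receives treatment $A$, and $M$ of its individuals are sampled. We call $T=(A,M)$ its *type*, and a type is *possible* if it has positive probability given $Z$. We observe $O=(Z,T,R^o)$, where $R^o$ is the sampled subsequence of $R(A)$, with covariates $X^o$ and mean outcome $\overline Y^o$.

Let $\omega=1$ for the cluster-average treatment effect and $\omega=N$ for the individual-average treatment effect. The estimand is
$$\Delta=f\{\mu(1),\mu(0)\},\qquad \mu(a)=\frac{E\{\omega\overline Y(a)\}}{E\omega},\qquad \overline Y(a)=\frac1N\sum_{j=1}^NY_j(a),$$
where $f$ is twice continuously differentiable near the true means, with partial derivatives $\dot f_1,\dot f_0$ there.

**Assumption 1 (Super-population).** The $m$ clusters are independent and identically distributed, and $E[\omega^2\{1+N^{-1}\sum_jY_j(a)^2\}]<\infty$ for $a=0,1$.

**Assumption 2 (Cluster randomization).** $A$ is independent of $W$, and $\pi=pr(A=1)\in(0,1)$ is known.

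**Assumption 3 (Cluster-dependent sampling).** $M$ is independent of $W$ given $(Z,A)$. Given $(W,T)$, all $\binom NM$ samples are equally likely. Also, $M\ge r(Z)$ for a known integer-valued function $r\ge1$.

Write $\pi_1=\pi$ and $\pi_0=1-\pi$, and let $\mathcal M$ be the set of laws of $O$ under Assumptions 1–3. With $r=1$, this is the model of WPSL without their bound on $N$. A larger $r$ represents a floor set by the protocol, such as $r=N$ under full enrollment.

The next condition is not needed for our estimators or for the general minimax result.

**Assumption 4 (No excluded configurations).** Given $Z$, the law of $\{X,Y(1),Y(0)\}$ has the same null sets as some law under which individuals are independent and identically distributed, and $Y_j(1)$ and $Y_j(0)$ are independent given $X_j$.

This restricts the support but not the strength of intracluster dependence. It holds, for example, when the joint density is positive.

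Our starting point is the unadjusted estimator $\widetilde\Delta$, which replaces $\mu(a)$ by the $\omega$-weighted mean of $\overline Y^o$ in arm $a$. Its influence function is
$$\psi=\frac{\omega}{E\omega}\sum_{a=0}^1\dot f_a\frac{I(A=a)}{\pi_a}\{\overline Y^o-\mu(a)\}.$$

## 3 Efficient covariate adjustment

### 3.1 Efficient influence function

For a function $g$ of $Z$ and $k$ records, let $Ug$ be its average over all length-$k$ subsequences of a given sequence. Simple random sampling gives, when $M\ge k$,
$$E\{Ug(Z,R^o)\mid W,T\}=Ug\{Z,R(A)\}.\tag{1}$$
The right side does not involve $M$. This yields two families of mean-zero *control variates*. The first is
$$(A-\pi)\,Ug(Z,X^o),\tag{2}$$
where $g$ is a bounded function of $Z$ and $r(Z)$ covariate vectors. When $r=1$, $Ug$ is the sample average of $g(Z,X_j)$.

The second family compares distinct types $t=(a,k)$ and $t'=(a',k')$ with $k\le k'$. Let $g$ be a bounded function of $Z$ and $k$ records, not involving outcomes if $a\ne a'$. Put $J=I(T\in\{t,t'\})$, $D=I(T=t)$ and $G=Ug(Z,R^o)$, and define
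$$J\{D-\rho(Z)\}\{G-\gamma(Z)\},\qquad \rho=E(D\mid Z,J=1),\quad\gamma=E(G\mid Z,J=1).\tag{3}$$
By (1), $E(G\mid Z,T)=\gamma(Z)$ for both types.

Let $\mathcal H_0$ and $\mathcal H_1$ be the closed spans of (2) and (3) in $L_2(P)$. Let $\mathcal A=\{z:P(Z=z)>0\}$ be the set of atoms of $Z$, and set
$$\mathcal H^{\rm Eff}=\overline{\mathcal H_0+\mathcal H_1},\qquad \mathcal H^{\rm Rob}=\overline{\mathcal H_0+I(Z\in\mathcal A)\mathcal H_1}.$$
Denote the residuals from projecting $\psi$ on these spaces by $\phi^{\rm Eff}$ and $\phi^{\rm Rob}$, and their variances by $V^{\rm Eff}\le V^{\rm Rob}$. The two coincide when $C$ is discrete. Finally, let $R^{(k)}$ be a uniformly chosen length-$k$ subsequence of $R^o$, with covariates $X^{(k)}$.

**Theorem 1.** *Under Assumptions 1–4, the efficient influence function for $\Delta$ is $\phi^{\rm Eff}$. It is the unique square-integrable function $\phi$ of $O$ with the following properties.*

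*(a) $E(\phi\mid W)=E(\psi\mid W)$.*

*(b) Let $(a,k)$ and $(a',k')$ be possible types with $k\le k'$. If $a=a'$, then $E(\phi\mid Z,T,R^{(k)})$ is the same function of $(Z,R^{(k)})$ for both types. If $a\neq a'$, this holds with $X^{(k)}$ in place of $R^{(k)}$.*

Within an arm, property (b) says that the contribution of a small sample is the best prediction of what a larger sample would have contributed.

To compare with WPSL, let $\eta_a=E(\overline Y^o\mid A=a,Z,M,X^o)$, $\zeta_a=E(\overline Y^o\mid A=a,Z)$ and $\kappa_a=pr(A=a\mid Z,M)$. Their influence function can be rearranged as
$$\phi^{\rm W}=\psi-\frac{\omega}{E\omega}\sum_a\frac{\dot f_a}{\pi_a}\Big[\{I(A=a)-\kappa_a\}(\eta_a-\zeta_a)+\{I(A=a)-\pi_a\}\{\zeta_a-\mu(a)\}\Big].$$
Up to truncation of $g$, the second term in brackets has the form (2), and the first is a sum of terms (3) with $k=k'$. Thus $\phi^{\rm W}$ compares only samples of equal size. Its variance is
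$$V^{\rm W}=V^{\rm Eff}+E(\phi^{\rm W}-\phi^{\rm Eff})^2.$$

### 3.2 Estimators based on control variates

We subtract from $\widetilde\Delta$ a fitted combination of control variates. Enumerate a countable dictionary of variates (2) and (3), covering all values $n$ of $N$ and all pairs of types. The $l$th uses
$$g_l=2^{-l}(1+|\mathbf u|)^{-q}\,I(N=n)\cos(\mathbf u^\top C+\mathbf v^\top\mathbf r),$$
or the corresponding sine. Here $\mathbf u,\mathbf v$ range over rational vectors and $\mathbf r$ stacks the permitted individual-level arguments. For (2), we include a factor $I\{r(Z)=k\}$ and range over $k$. Trigonometric polynomials are dense in $L_2$ of any finite Borel measure on Euclidean space, so the two parts of the dictionary have dense spans in $\mathcal H_0$ and $\mathcal H_1$.

Let $\mathbb P_m$ denote the average over clusters. For a variate (2), let $\widehat h_{li}$ be its value in cluster $i$ and $\widehat S_l$ its average. For a variate (3), regress $D$ and $G$ on $C$ among clusters with $N=n$ and $J=1$. With fitted values $\widehat\rho_i,\widehat\gamma_i$, and summing over those clusters, set
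$$\widehat S_l=\frac1m\sum_i\widehat w_i(D_i-\widehat\rho_i)(G_i-\widehat\gamma_i).$$
Let $\widehat h_{li}$ be the $i$th summand after clipping $\widehat\rho_i$ to $[0,1]$ and $\widehat\gamma_i$ to $[-2^{-l},2^{-l}]$, and zero for other clusters. We consider three ways of fitting.

- **Rob.** Fit means among clusters with exactly the same $Z$. Take $\widehat w_i=m_i/(m_i+m^{1/2})$, where $m_i$ counts all clusters with $Z=Z_i$.
- **Eff-LP.** For $C\in[0,1]^q$, fit polynomials of degree $q$ by least squares in each of $\lceil(m/\log^4m)^{1/q}\rceil^q$ equal cubes. Take $\widehat w_i=1$.
- **Eff-ML.** Use any learners with values in the clipping ranges, cross-fitted over a fixed number of folds (Chernozhukov et al., 2018). Take $\widehat w_i=1$.

Retain the first $L$ variates, where $L\to\infty$, and let $\widehat\psi$ be the plug-in version of $\psi$. Define
$$\widehat b=\arg\min_b\big\{\mathbb P_m(\widehat\psi-b^\top\widehat h)^2+\lambda|b|^2\big\},\qquad \widehat\Delta=\widetilde\Delta-\widehat b^\top\widehat S,\qquad\widehat V=\mathbb P_m(\widehat\psi-\widehat b^\top\widehat h)^2.$$
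We take $\lambda=1/\log m$ for Rob and Eff-LP. For Eff-ML, any $\lambda\to0$ with $m\lambda^3\to\infty$ is allowed.

For $\alpha,\beta>0$, let $\mathcal M_{\alpha,\beta}(B)$ contain the laws in $\mathcal M$ with $C\in[0,1]^q$ that satisfy two conditions for every $n$.

- Each map $c\mapsto pr(M=k\mid A=a,N=n,C=c)$ either vanishes identically, or is at least $1/B$ and has $\alpha$-Hölder norm at most $B$.
- The map $c\mapsto E[g\{X,Y(1),Y(0)\}\mid N=n,C=c]$ has $\beta$-Hölder norm at most $B$ whenever $|g|\le1$.

For Eff-ML, let $\delta_\rho$ and $\delta_\gamma$ be the maxima, over folds and $l\le L$, of the $L_2(P)$ norms of $J(\widehat\rho-\rho)$ and $2^lJ(\widehat\gamma-\gamma)$ on $\{N=n\}$.

**Theorem 2.** *Under Assumptions 1–3, $m^{1/2}(\widehat\Delta-\Delta)\xrightarrow{d}\mathcal N(0,V)$ and $\widehat V\xrightarrow{p}V$ in each of the following cases.*

*(a) For Rob, with $V=V^{\rm Rob}$, at every $P\in\mathcal M$.*

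*(b) For Eff-LP, with $V=V^{\rm Eff}$, if $P\in\mathcal M_{\alpha,\beta}(B)$ for some $B$ and $\alpha+\beta>q/2$.*

*(c) For Eff-ML, with $V=V^{\rm Eff}$, if $\delta_\rho+\delta_\gamma=o_p(\lambda^{3/2})$ and $\delta_\rho\delta_\gamma=o_p\{(\lambda/m)^{1/2}\}$.*

Wald intervals are therefore valid whenever $V>0$. The estimator in (b) does not use $\alpha$, $\beta$ or $B$. If each regression has error $o_p(m^{-1/4})$, the conditions in (c) hold when $L$ and $1/\lambda$ grow slowly enough. Parts (b) and (c) involve more regressions on $Z$ than WPSL use, but they need no rate or smoothness in the individual-level covariates.

**Remark 1.** When $Z$ has no atoms, the residual products in Rob vanish and only the variates (2) remain. Identity (1) uses only simple random sampling. In this case Theorem 2(a) therefore holds, with the same proof, even if $M$ depends on the individual covariates and outcomes.

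## 4 Optimality of the proposed estimators

Define the distance $d(P,Q)=\int\omega^2\{1+(\overline Y^o)^2\}\,d|P-Q|$. For an arbitrary estimator $\widehat\Delta$, let
$$\mathcal R_{m,H}(Q)=E_Q\min\big[m\{\widehat\Delta-\Delta(Q)\}^2,\,4H^2\big].$$
Its local risk at $P$ in a class $\mathcal P$ is
$$\mathcal R(\widehat\Delta,P,\mathcal P)=\lim_{H\to\infty}\lim_{\epsilon\to0}\limsup_{m\to\infty}\ \sup_{Q\in\mathcal P:\,d(P,Q)\le\epsilon}\mathcal R_{m,H}(Q).$$
We say that $P$ *reaches the floor* if $pr\{M=r(Z)\mid Z\}>0$ for almost every $Z\notin\mathcal A$.

**Theorem 3.** *(a) For every $P\in\mathcal M$,*
$$\min_{\widehat\Delta}\mathcal R(\widehat\Delta,P,\mathcal M)=V^{\rm Rob},$$
*and Rob attains the minimum.*

*(b) Suppose that $P$ reaches the floor and that $C$ has a bounded density given each $N=n$. Suppose also that its complete-data law satisfies Assumption 4 and the conditions defining $\mathcal M_{\alpha,\beta}(B_0)$. Then*
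$$\min_{\widehat\Delta}\ \sup_{B\ge B_0}\mathcal R\{\widehat\Delta,P,\mathcal M_{\alpha,\beta}(B)\}=\begin{cases}V^{\rm Eff},&\alpha+\beta>q/2,\\ V^{\rm Rob},&\alpha+\beta\le q/2.\end{cases}$$
*The minima are attained by Eff-LP and Rob, respectively.*

Part (a) needs nothing beyond Assumptions 1–3. With a continuous cluster covariate and $r=1$, it says that the best additive adjustment cannot be uniformly improved. The reason is that very fine variation in $C$ acts as an unmeasured common cause of sample size and outcomes, which invalidates the variates (3). Part (b) gives the exact smoothness that removes this obstacle.

We do not claim that $V^{\rm Rob}\le V^{\rm W}$ at every law. Wherever $V^{\rm W}$ is smaller, part (a) shows that no estimator secures that gain throughout a neighborhood in $\mathcal M$. The next result shows that giving up uniformity does not make the efficiency bound attainable.

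**Corollary 1.** *Suppose that $P\in\mathcal M$ satisfies Assumption 4 and reaches the floor, that $Z$ has no atoms, and that $V^{\rm Eff}<V^{\rm Rob}$. For any $\epsilon>0$, no estimator satisfies $m^{1/2}\{\widehat\Delta-\Delta(Q)\}\xrightarrow{d}\mathcal N\{0,V^{\rm Eff}(Q)\}$ under every fixed $Q\in\mathcal M$ with $d(P,Q)<\epsilon$.*

## 5 Efficiency comparisons

### 5.1 A random-intercept model

Take $\omega=1$ and $f(x,y)=x-y$. Suppose that, unknown to the analyst,
$$Y_j(a)=\vartheta(Z,X_j)+a\tau(Z)+e_j(a).$$
Here $e_j(a)$ is the sum of a centered normal cluster intercept, possibly degenerate, and independent, identically distributed, nondegenerate centered normal noise. The errors are independent of $(Z,X)$. Let $v_a(k)$ be the variance of an average of $k$ errors in arm $a$, and let $\overline e^o$ and $\overline\vartheta^o$ denote sample averages.

**Proposition 1.** *In this model, under Assumptions 1–4,*
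$$\phi^{\rm Eff}=\tau(Z)-\Delta+\frac{2A-1}{\pi_A}\,\frac{v_A(M)^{-1}}{E\{v_A(M)^{-1}\mid Z,A\}}\,\overline e^o.$$
*With $V^0=\operatorname{var}\tau(Z)+\sum_a\pi_a^{-1}E\{v_a(M)\mid A=a\}$, we have*
$$V^{\rm Eff}=\operatorname{var}\tau(Z)+\sum_a\frac1{\pi_a}E\left[\frac1{E\{v_a(M)^{-1}\mid Z,A=a\}}\right]\le V^0,$$
$$V^{\rm W}=V^0+(\pi_0\pi_1)^{-2}E\big[(\kappa_1-\pi)^2\{\overline\vartheta^o-E(\overline\vartheta^o\mid Z)\}^2\big].$$
*If $Z$ has no atoms, $V^{\rm Rob}=V^0$.*

*For a given law of $(Z,T)$, $\phi^{\rm W}$ is efficient for all complete-data laws satisfying Assumptions 1–4 if and only if $M$ is almost surely a function of $Z$. The ratio $V^{\rm W}/V^{\rm Rob}$ is unbounded over these laws unless $M$ and $A$ are independent given $Z$.*

The gap in Theorem 3(b) can also be large. Take $Z$ without atoms, $N=n$, constant $\tau$, no cluster intercept, and $M$ equally likely to be $1$ or $n$ given $(Z,A)$. Then $V^{\rm Rob}/V^{\rm Eff}=(n+1)^2/(4n)$.

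### 5.2 The simulation design of WPSL

The continuous-outcome simulation of WPSL with cluster-dependent sizes is covered by Proposition 1. It has $\pi=1/2$, $N$ uniform on $\{10,50\}$, $\tau=N/5$, $v_1(k)=1/k$ and $v_0(k)=1+1/k$. When $N=10$, the treated size is 2 or 7 with equal probability and the control size is 3. When $N=50$, the treated size is 10 or 15 and the control size is 6. The sizes are functions of $(Z,A)$, so for some $x\in[1/15,1/10]$,
$$V^{\rm Eff}=V^{\rm Rob}=16+\Big(\frac9{28}+x\Big)+\frac52\in(18.88,\,18.93).$$

| Clusters $m$ | Reported standard error, unadjusted | Reported standard error, WPSL with machine learning | $(V^{\rm Eff}/m)^{1/2}$ |
|---|---|---|---|
| 100 | 2.91 | 1.89 | 0.43 |
| 1000 | 0.91 | 0.59 | 0.14 |

The reported variance of their estimator is about 18 times the bound. The two arms never share a sample size given $Z$, so $\phi^{\rm W}$ makes no use of the individual-level covariates. The last column is an asymptotic value, not a simulation of our estimator.

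## 6 Concluding remarks

Under cluster-dependent sampling, two variances describe what covariate adjustment can achieve. The variance $V^{\rm Rob}$ is always attainable and is the exact limit without further assumptions. The efficiency bound $V^{\rm Eff}$ becomes attainable with discrete cluster covariates or with smoothness above $\alpha+\beta=q/2$.

Our results are asymptotic in the number of clusters. The dictionary and penalty were chosen to work at every distribution, and they are not tuned for small experiments. A short, prespecified list of control variates is likely to be preferable there. We have also treated only simple randomization.

## Supplementary Material

### A Lemmas

For a function $h$ of $O$, let $h_t$ be its restriction to $\{T=t\}$. Assumptions 2 and 3 make $T$ and $W$ independent given $Z$. Together with (1), this shows that the variates (2) and (3), and hence all $h\in\mathcal H^{\rm Eff}$, satisfy
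$$E(h\mid W)=0,\qquad E(h\mid Z,T)=E(h\mid Z,A).\tag{4}$$
The function $\psi$ satisfies the second equation, and both projection residuals are orthogonal to every $(A-\pi)v(Z)$. Therefore
$$E(\phi\mid Z,T)=E(\phi\mid Z)\qquad\text{for }\phi=\phi^{\rm Eff},\ \phi^{\rm Rob}.\tag{5}$$

Multiply the law of $(W,T)$ by $1+\theta s(W)$ or by $1+\theta u(Z,T)$, where $s,u$ are bounded, $Es=0$ and $E(u\mid Z,A)=0$. This gives paths in $\mathcal M$ with *basic scores* $E(s\mid O)$ and $u$. A centered $h$ is orthogonal to all basic scores if and only if (4) holds.

We use the following alternative to Assumption 4 in the proof of Theorem 3(a).

**Assumption 4′.** $Y(1)$ and $Y(0)$ are independent given $(Z,X)$. Given $Z$, for any indices $j_1,\dots,j_N$, possibly repeated, the law of $\{R_{j_1}(a),\dots,R_{j_N}(a)\}$ is absolutely continuous with respect to that of $R(a)$.

**Lemma 1.** *Under Assumption 4 or 4′, the following hold given $Z$, with all identities understood almost surely.*

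*(a) If $F_1\{R(1)\}=F_0\{R(0)\}$, both sides are functions of $X$.*

*(b) Let $g$ be a function of $k\le N$ records. If $Ug\{R(a)\}$ is a function of $X$, then on a random $k$-subsample, $g$ is a function of the covariates of that subsample. If $Ug\{R(a)\}=0$, then $g=0$ on the subsample.*

*Proof.* Under Assumption 4 we may work with the equivalent product law. In (a), the common value is independent of itself given $X$, so it is a function of $X$.

For (b), let $N=n$ and $Ug=F(X)$. The inclusion matrix between the $k$-subsets and the $n$-subsets of an $(n+k)$-set is square and nonsingular (Gottlieb, 1966). Hence there are constants $c_S$ with the following property. If all length-$n$ subsequences of $(r_1,\dots,r_{n+k})$ satisfy $Ug=F$, then
$$g(r_1,\dots,r_k)=\sum_{|S|=n}c_SF(x_S),$$
where $x_S$ denotes the covariates of the subsequence indexed by $S$.

Under Assumption 4, draw the $n+k$ records independently, and fix the last $n$ by Fubini's theorem. Under Assumption 4′, let the first $k$ be a random subsample and the others be copies of $r_1$. In both cases the premise holds almost surely, and the right side depends only on the first $k$ covariates. It vanishes if $F=0$. ∎

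Let $u_{ak}=I(A=a)\{I(M=k)-pr(M=k\mid Z,A=a)\}$. A *product score* is a function $u_{ak}E(s\mid O)$, where $s(W)$ is bounded, vanishes on $\{Z\in\mathcal A\}$ and satisfies $E(s\mid Z)=0$.

**Lemma 2.** *Suppose that Assumption 4 or 4′ holds and that $h\in L_2(P)$ satisfies (4).*

*(a) $h$ is the sum of an element of $\mathcal H_1$ and a function $(A-\pi)v(Z)$. In particular, $h\in\mathcal H^{\rm Eff}$.*

*(b) If $P$ reaches the floor and $h$ is orthogonal to all product scores, then $h\in\mathcal H^{\rm Rob}$.*

*Proof.* Partition the values of $Z$ into countably many sets, on each of which $N$, $r$, $I(Z\in\mathcal A)$ and the set of possible types are constant, and the possible types have probabilities bounded away from zero. The hypotheses persist when $h$ is restricted to one set, and the spaces are closed, so we may work on one set. There, by truncation, (2) and (3) allow square-integrable $g$.

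(a) Subtract $E(h\mid Z,A)=(A-\pi)v(Z)$, so that $E(h\mid Z,T)=0$. Consider possible types $t,t'$ as in (3), and suppose that $h_t$ does not involve outcomes if the arms differ. The variate (3) with $g=h_t/(1-\rho)$ has $\gamma=0$ and equals $h$ on $\{T=t\}$. Subtracting it makes $h_t$ zero, changes no other component except $h_{t'}$, and preserves $E(h\mid W)=E(h\mid Z,T)=0$.

Apply this within each arm. We are left with $h$ supported on the two types $t_a=(a,k_a)$, where $k_a$ is the largest possible size in arm $a$. By symmetry, assume $k_1\le k_0$. The equation $E(h\mid W)=0$ reads
$$\sum_apr(T=t_a\mid Z)\,Uh_{t_a}\{Z,R(a)\}=0.$$
By Lemma 1, $h_{t_1}$ does not involve outcomes. One more subtraction, with the pair $(t_1,t_0)$, removes it. Then $Uh_{t_0}=0$, and Lemma 1(b) gives $h_{t_0}=0$.

(b) On $\mathcal A$, use (a). Off $\mathcal A$, orthogonality to product scores gives $E(hu_{ak}\mid W)=E(hu_{ak}\mid Z)$, which is zero by (4). Hence $F_a=Uh_{(a,k)}\{Z,R(a)\}$ is the same for all possible $k$. By (4), $\pi_1F_1+\pi_0F_0=0$, so Lemma 1(a) gives $F_a=(a-\pi)F(Z,X)$.

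Some type $(a,r)$ is possible. By Lemma 1(b), $h_{(a,r)}=(a-\pi)g(Z,X^o)$ for a square-integrable $g$, and so $F=Ug$. Each component of $h-(A-\pi)Ug$ now has zero $U$-average over the whole cluster. It vanishes by Lemma 1(b), so $h\in\mathcal H_0$. ∎

**Lemma 3.** *Let $|F|\le1$ and let $\mathcal G$ be a $\sigma$-field. Put $\delta=E_Q(F\mid\mathcal G)-E_P(F\mid\mathcal G)$, using versions bounded by one. Then $(E_Q\delta^2)^{1/2}\le5d_H$, where $d_H^2=\int(\sqrt{dQ}-\sqrt{dP})^2$.*

*Proof.* The function $F'=\delta\{F-E_P(F\mid\mathcal G)\}$ satisfies $E_PF'=0$, $E_QF'=E_Q\delta^2$ and $|F'|\le2|\delta|\le4$. Write $dQ-dP=2\sqrt{dQ}(\sqrt{dQ}-\sqrt{dP})-(\sqrt{dQ}-\sqrt{dP})^2$. The Cauchy–Schwarz inequality gives $E_Q\delta^2\le4d_H(E_Q\delta^2)^{1/2}+4d_H^2$, which implies the claim. ∎

**Lemma 4.** *Suppose that Assumption 4 or 4′ holds and that $P$ reaches the floor. Fix $H,\epsilon>0$. There are sets $\mathcal Q_m\subset\mathcal M$, whose likelihood ratios for $(W,T)$ relative to $P$ tend uniformly to one, such that every estimator satisfies*
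$$\liminf_m\sup_{Q\in\mathcal Q_m}\mathcal R_{m,H}(Q)\ge(1/V^{\rm Rob}+10/H^2+\epsilon)^{-1}.$$
*Under the hypotheses of Theorem 3(b), the sets can be taken inside a single $\mathcal M_{\alpha,\beta}(B)$ if $\alpha+\beta\le q/2$. With $V^{\rm Eff}$ in place of $V^{\rm Rob}$, this is possible for all $\alpha,\beta$.*

*Proof.* We may assume that the variance in the bound is positive.

*Step 1: a nearly least favorable direction.* By Lemma 2(b), $\phi^{\rm Rob}$ lies in the closed span of the basic and product scores. Approximating $\phi^{\rm Rob}/V^{\rm Rob}$ and rescaling gives a finite sum
$$\sigma=\sigma_0+\sum_{i\ge1}u_i\sigma_i,\qquad\sigma_i=E(s_i\mid O),\qquad E(\psi\sigma)=1,\qquad E\sigma^2\le1/V^{\rm Rob}+\epsilon/3,$$
where $\sigma_0$ is a basic score and the other terms are product scores. We have dropped basic scores of the form $u$, because they are orthogonal to $\psi$ and to the retained terms. By (1), $E(\psi u_i\mid W)=0$. Hence $E(\psi s_0)=1$.

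*Step 2: perturbations.* Let $\mathcal Z_0=\mathcal A$. Partition its complement into finitely many cells $\mathcal Z_j$, $j\ge1$, of probability at most $1/(\Lambda m)$, where $\Lambda\ge1$ is chosen below. Let $\chi_j$ be their indicators. Draw independent uniform signs $\xi_{ij}$, and put $\xi_i(Z)=\sum_{j\geq1}\xi_{ij}\chi_j(Z)$.

Take $\nu=m^{-1/4}$, $|\theta|\le Hm^{-1/2}$ and $(\nu_1,\nu_2)=(\nu,\theta/\nu)$. Define $Q_{\theta,\xi}$ by multiplying the law of $(W,T)$ by
$$\Big\{1+\nu_1\sum_{i\ge1}\xi_i(Z)u_i\Big\}\Big\{1+\theta s_0+\nu_2\sum_{i\ge1}\xi_i(Z)s_i\Big\}.\tag{6}$$
The first factor changes the law of $M$ given $(Z,A)$, and the second changes the law of $W$. Thus $Q_{\theta,\xi}\in\mathcal M$ for large $m$, and these laws form $\mathcal Q_m$. The likelihood ratio for $O$ is (6) with $\sigma_i$ in place of $s_i$. The law of $Z$ does not depend on $\xi$.

For $F=\omega$ or $\omega\overline Y(a)$, the mean of $F$ changes by $\theta E(Fs_0)+\nu_2\sum_{i,j}\xi_{ij}E(F\chi_js_i)$. The variance of the last term over $\xi$ is at most a constant times
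$$\nu_2^2\sum_{j\ge1}P(\mathcal Z_j)E\{F^2I(Z\in\mathcal Z_j)\}=o(1/m).$$
Since $E(\psi s_0)=1$, we obtain, uniformly in $\theta$,
$$\Delta(Q_{\theta,\xi})=\Delta(P)+\theta+o_p(m^{-1/2}).\tag{7}$$

*Step 3: information in the mixture.* Let $\mathcal I_m(\theta)$ be the Fisher information of $E_\xi Q_{\theta,\xi}^{\otimes m}$. One observation has mixture density $1+\theta\sigma$, so $\mathcal I_1(\theta)=E\sigma^2+o(1)$.

Consider $k$ observations in one cell $\mathcal Z_j$, $j\ge1$. Their likelihood ratio, averaged over the signs, is at least $2^{-k}$ for large $m$. It is a polynomial of degree at most $2k$ in $(\nu,\theta/\nu,\theta)$, with absolute coefficients summing to at most $K^k$ for a constant $K$. By the symmetry $\xi\mapsto-\xi$, every monomial has even total degree in $(\nu,\theta/\nu)$.

Differentiating a factor $\theta/\nu$ in $\theta$ produces $1/\nu$, which therefore always multiplies another factor $\nu$ or $\theta/\nu$. Since $|\theta|/\nu^2\le H$, these products are bounded. Conditioning on membership of the cell adds only $O(k)$ to the score. After enlarging $K$, the conditional information in the cell is at most $K^k$, and $K$ does not depend on $\Lambda$ or $m$.

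Given the cell labels, different cells are independent, and so are the observations in $\mathcal Z_0$. By the chain rule for Fisher information, the labels, the observations in $\mathcal Z_0$ and the singly occupied cells together contribute at most $m\mathcal I_1(\theta)$. The cell counts $m_j$ are binomial with means at most $2mP(\mathcal Z_j)\le2/\Lambda$. Hence, with $K'$ free of $\Lambda$ and $m$,
$$\mathcal I_m(\theta)-m\mathcal I_1(\theta)\le\sum_{j\ge1}E\{K^{m_j}I(m_j\ge2)\}\le K'\sum_{j\ge1}\{mP(\mathcal Z_j)\}^2\le K'm/\Lambda.$$
Choose $\Lambda$ so that $K'/\Lambda\le\epsilon/3$.

*Step 4: the risk.* The van Trees inequality bounds the Bayes mean squared error of any estimator of $\theta$ below by $\{\sup_\theta\mathcal I_m(\theta)+\mathcal I_{\rm prior}\}^{-1}$, for a smooth prior density vanishing at the endpoints (Gill and Levit, 1995). The squared-cosine prior on $|\theta|\le Hm^{-1/2}$ has information $\mathcal I_{\rm prior}\le10m/H^2$. Apply the inequality to the estimator $\widehat\theta$ obtained by clipping $\widehat\Delta-\Delta(P)$ to this interval. We have
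$$m(\widehat\theta-\theta)^2\le\min\big[m\{\widehat\Delta-\Delta(P)-\theta\}^2,4H^2\big].$$
By (7), replacing $\Delta(P)+\theta$ with $\Delta(Q_{\theta,\xi})$ changes the expectation of the right side by $o(1)$. This proves the bound.

*Step 5: smooth perturbations.* Under the hypotheses of Theorem 3(b), $\mathcal A$ is empty. By density, we may take each $s_i$, $i\ge1$, to be a finite sum of terms $v(Z)\{g-E(g\mid Z)\}$. Here $v$ is smooth in $C$ and supported on one value of $N$, and $g$ is a bounded function of $\{X,Y(1),Y(0)\}$. We take $s_0$ to be such a sum plus a centered finite sum of functions $v(Z)$.

In the finitely many strata of $N$ involved, use cubes of side proportional to $m^{-1/q}$ as cells, and put the other strata in $\mathcal Z_0$. The bounded density allows $P(\mathcal Z_j)\le1/(\Lambda m)$. Let the $\chi_j$ be rescaled copies of a fixed smooth $[0,1]$-valued function, supported inside the unit cube and equal to one outside a set of small volume. The only change in Step 3 is that $\sigma$ becomes $\sigma_0+(\sum_j\chi_j^2)\sum_iu_i\sigma_i$. For a small enough volume, this raises $E\sigma^2$ by at most $\epsilon/3$.

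Now let $\nu=m^{-\min(\alpha,\beta)/q}$, and interchange $\nu_1$ and $\nu_2$ if $\beta<\alpha$. If $\alpha+\beta\le q/2$, then
$$|\theta|/\nu^2\le H,\qquad\nu_1=O(m^{-\alpha/q}),\qquad\nu_2=O(m^{-\beta/q}).$$
So Steps 2–4 still apply, and $\nu_1\xi_i(\cdot)$ and $\nu_2\xi_i(\cdot)$ have bounded Hölder norms of orders $\alpha$ and $\beta$. The functions $u_i$ are $\alpha$-Hölder, and $E(gs_i\mid Z)$ is $\beta$-Hölder uniformly over $|g|\le1$. Products of Hölder functions, and quotients with denominators bounded away from zero, retain their order. Hence all the laws (6) lie in one $\mathcal M_{\alpha,\beta}(B)$.

For the bound with $V^{\rm Eff}$, use Lemma 2(a) in Step 1 and retain only $s_0$. No signs or cells are then needed. ∎

### B Proof of Theorem 1

Let $h$ be a variate (3) defined at $P$. Under any $Q\in\mathcal M$, $D$ and $G$ are uncorrelated given $Z$ and $J=1$. By Lemma 3,
$$E_Qh=E_Q\{J(\rho_Q-\rho_P)(\gamma_Q-\gamma_P)\}=O(d_H^2).$$
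For a variate (2), $E_Qh=0$. Differentiating these means shows that $\mathcal H^{\rm Eff}$ is orthogonal to the score of every path in $\mathcal M$ that is differentiable in quadratic mean. Conversely, Lemma 2(a) shows that every centered function orthogonal to the basic scores lies in $\mathcal H^{\rm Eff}$. Thus $\mathcal H^{\rm Eff}$ is the orthogonal complement of the tangent space.

The estimand is a smooth function of observed-data means, with gradient $\psi$ along paths with bounded second moments. The efficient influence function is the projection of $\psi$ on the tangent space (van der Vaart, 1998, Section 25.3), which is $\phi^{\rm Eff}$.

Next, suppose that $E(\phi\mid Z,T)=E(\phi\mid Z)$. For a variate $h$ of the form (3),
$$E(\phi h)=E\Big(J\rho(1-\rho)\big[E\{\phi\,g(Z,R^{(k)})\mid Z,T=t\}-E\{\phi\,g(Z,R^{(k)})\mid Z,T=t'\}\big]\Big).$$
The arguments of $g$ have the same conditional law under both types. Hence, for such $\phi$, orthogonality to $\mathcal H_1$ is equivalent to (b). By (4) and (5), $\phi^{\rm Eff}$ satisfies (a) and (b).

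Conversely, (b) implies $E(\phi\mid Z,T)=E(\phi\mid Z)$. So $\phi$ is orthogonal to $\mathcal H_1$ and to all $(A-\pi)v(Z)$, and thus to $\mathcal H^{\rm Eff}$ by Lemma 2(a). If (a) also holds, $\psi-\phi$ satisfies (4) and lies in $\mathcal H^{\rm Eff}$. Therefore $\phi=\phi^{\rm Eff}$. ∎

### C Proof of Theorem 2

For later use, we work under any sequence $Q_m\in\mathcal M$ with $d(Q_m,P)\to0$. For Eff-LP we require $Q_m\in\mathcal M_{\alpha,\beta}(B)$, and for Eff-ML we take $Q_m=P$. Population quantities refer to $Q_m$ unless stated otherwise.

Let $h$ be the vector of the first $L$ dictionary variates. For Rob, multiply those of the form (3) by
$$w(z)=\frac{mQ_m(Z=z)}{mQ_m(Z=z)+m^{1/2}}.$$
Then $Eh=0$, and $|h|$ and $|\widehat h|$ are at most 2.

*Step 1: fitted variates.* We show that
$$\mathbb P_m|\widehat h-h|^2=o_p(\lambda^3),\qquad|\widehat S-\mathbb P_mh|=o_p\{(\lambda/m)^{1/2}\}.\tag{8}$$
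Only the variates (3) contribute. Fix one, with index $l$, and condition on all $(Z_i,J_i)$. Over the clusters used in its fit, write the vectors $D=\rho+\varepsilon$ and $G=\gamma+\varepsilon'$. The entries of $\varepsilon'$ remain independent and centered given $D$. So for any matrix $\mathsf B$ determined by the conditioning variables,
$$E(\varepsilon^\top\mathsf B\varepsilon')^2\lesssim4^{-l}E\operatorname{tr}(\mathsf B^\top\mathsf B).\tag{9}$$
Here $\lesssim$ hides constants free of $l$ and $m$. Let $\Gamma$ be the projection matrix of the least squares fit.

For Rob, let $\widehat\Omega$ and $\Omega$ be diagonal with entries $\widehat w_i$ and $w(Z_i)$. The fit reproduces $\rho$ and $\gamma$, and $\widehat\Omega$ commutes with $\Gamma$, so
$$m(\widehat S_l-\mathbb P_mh_l)=\varepsilon^\top(\widehat\Omega-\Omega)\varepsilon'-\varepsilon^\top\widehat\Omega\Gamma\varepsilon'.$$
Given only $Z_i=z$, put $x=mQ_m(Z=z)$. Then $E(m_i-x)^2\le x+1$ and $|\widehat w_i-w(z)|\le|m_i-x|/(x+m^{1/2})$. Hence $E\{\widehat w_i-w(Z_i)\}^2\le m^{-1/2}$.

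Each distinct value $Z_i$ contributes at most $\widehat w_i^2\le m_i/m^{1/2}$ to $\operatorname{tr}(\widehat\Omega^2\Gamma)$, so this trace is at most $m^{1/2}$. The weighted fitting errors are $\widehat\Omega\Gamma\varepsilon$ and $\widehat\Omega\Gamma\varepsilon'$, and clipping only reduces them. With (9), we get
$$mE(\widehat S_l-\mathbb P_mh_l)^2+E\,\mathbb P_m(\widehat h_l-h_l)^2\lesssim4^{-l}m^{-1/2}.\tag{10}$$

For Eff-LP, we may assume $\alpha,\beta\le q$. Put $\widetilde\rho=(I-\Gamma)\rho$ and $\widetilde\gamma=(I-\Gamma)\gamma$. Then
$$m(\widehat S_l-\mathbb P_mh_l)=-\varepsilon^\top\Gamma\varepsilon'+\widetilde\rho^\top\varepsilon'+\varepsilon^\top\widetilde\gamma+\widetilde\rho^\top\widetilde\gamma.$$
The functions $\rho$ and $2^l\gamma$ have bounded Hölder norms of orders $\alpha$ and $\beta$, the latter by the scaling of $g_l$. If $\ell$ is the side of the cubes, Taylor approximation gives $|\widetilde\rho|\lesssim m^{1/2}\ell^\alpha$ and $|\widetilde\gamma|\lesssim2^{-l}m^{1/2}\ell^\beta$.

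Moreover, $\operatorname{tr}\Gamma\lesssim m/\log^4m$, and $m^{1/2}\ell^{\alpha+\beta}$ decays polynomially because $\alpha+\beta>q/2$. The fitting errors are $\Gamma\varepsilon-\widetilde\rho$ and $\Gamma\varepsilon'-\widetilde\gamma$. Thus (10) holds with $\log^{-4}m$ in place of $m^{-1/2}$. In both cases, summing over $l$ gives (8).

For Eff-ML, condition on the training data of a fold. Then $\widehat h_l-h_l$ has second moment $\lesssim4^{-l}(\delta_\rho+\delta_\gamma)^2$. Its mean is $E\{I(N=n)J(\widehat\rho-\rho)(\widehat\gamma-\gamma)\}$, of absolute value at most $2^{-l}\delta_\rho\delta_\gamma$. Markov's inequality gives (8).

*Step 2: the ridge coefficients.* The delta method gives $\widetilde\Delta-\Delta(Q_m)=\mathbb P_m\psi+O_p(1/m)$ and $\mathbb P_m(\widehat\psi-\psi)^2=O_p(1/m)$. Let $b$ minimize $E(\psi-b^\top h)^2+\lambda|b|^2$, so that $|b|=O(\lambda^{-1/2})$. The normal equations give
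$$\widehat b-b=(\mathbb P_m\widehat h\widehat h^\top+\lambda I)^{-1}\big\{\mathbb P_m\widehat\psi\widehat h-E\psi h-(\mathbb P_m\widehat h\widehat h^\top-Ehh^\top)b\big\}.$$
By (8), the bound on $|h|$ and $m\lambda^3\to\infty$, both differences of moments are $o_p(\lambda^{3/2})$ in norm. Hence $|\widehat b-b|=o_p(1)$. Since $|\widehat S|=O_p(m^{-1/2})$, another use of (8) gives
$$\widehat\Delta-\Delta(Q_m)=\mathbb P_m(\psi-b^\top h)+o_p(m^{-1/2}),\qquad\widehat V=\mathbb P_m(\psi-b^\top h)^2+o_p(1).\tag{11}$$

*Step 3: the variance.* We claim that
$$\limsup_mE_{Q_m}(\psi-b^\top h)^2\le V(P).\tag{12}$$
Since $\lambda\to0$, the left side is bounded by the same expression with $b$ replaced by any fixed, finitely supported $b^*$. By Lemma 3 and $d(Q_m,P)\to0$, we may then replace $\psi$, $\rho$, $\gamma$ and the expectation by their versions at $P$. For Eff-LP and Eff-ML, density of the dictionary gives (12).

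For Rob, approximate the projection of $\psi$ within $\epsilon$ by $h_0+h_1$, where $h_0\in\mathcal H_0$, and $h_1\in\mathcal H_1$ vanishes off the atoms of $P$. Approximate these within $\epsilon$ by finite dictionary combinations $h_0^*$ and $h_1^*$. Since $0\le w\le1$ and $w\to1$ at each atom of $P$,
$$\|wh_1^*-h_1\|\le\epsilon+\|(1-w)h_1\|=\epsilon+o(1)$$
in $L_2(P)$. Letting $\epsilon\to0$ gives (12).

Finally, take $Q_m=P$. Then $b^\top h$ lies in the relevant space, $\mathcal H^{\rm Rob}$ or $\mathcal H^{\rm Eff}$. By (12) and the Pythagorean theorem, $\psi-b^\top h$ converges in $L_2(P)$ to the corresponding projection residual. The theorem follows from (11), the central limit theorem and the law of large numbers. ∎

### D Proofs of Theorem 3 and Corollary 1

*Proof of Theorem 3.* Equations (11) and (12) give $\limsup_m\mathcal R_{m,H}(Q_m)\le V(P)$ along every sequence allowed in Section C. A diagonal choice of nearly worst-case laws gives all the upper bounds. The lower bounds in (b) follow from Lemma 4.

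For the lower bound in (a), fix any $P\in\mathcal M$ and a small $\epsilon>0$. Construct $P'\in\mathcal M$ in three steps.

1. With probability $\epsilon$, replace the individuals of a cluster by $N$ draws with replacement from them.
2. Make $Y(1)$ and $Y(0)$ independent given $(Z,X)$, keeping their separate conditional laws.
3. If $Z\notin\mathcal A$, independently set $M=r(Z)$ with probability $\epsilon$.

Then $P'$ satisfies Assumption 4′ and reaches the floor. As laws of $O$, $P'\ge(1-\epsilon)^2P$, and Assumption 1 gives $d(P,P')=O(\epsilon)$. The function $\psi$, the set $\mathcal A$ and the functions $\rho$ on $\mathcal A$ are unchanged.

Let $h'$ be a finite combination of the generators of $\mathcal H^{\rm Rob}(P')$. Only the centering functions $\gamma$ differ between the two laws. So $h'=h+F(Z,T)$, with $h\in\mathcal H^{\rm Rob}(P)$ and $E_P(F\mid Z)=0$. By (5), $\phi^{\rm Rob}$ is orthogonal under $P$ to $F$, as well as to $\psi-\phi^{\rm Rob}-h$. Therefore
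$$E_{P'}(\psi-h')^2\ge(1-\epsilon)^2E_P(\psi-h')^2\ge(1-\epsilon)^2V^{\rm Rob}(P).$$
Thus $V^{\rm Rob}(P')\ge(1-\epsilon)^2V^{\rm Rob}(P)$. Apply Lemma 4 at $P'$ and let $\epsilon\to0$. In every neighborhood of $P$, the limiting maximum of $\mathcal R_{m,H}$ is then at least $\{1/V^{\rm Rob}(P)+10/H^2\}^{-1}$. Letting $H\to\infty$ completes the proof. ∎

*Proof of Corollary 1.* Consider the laws of $(W,T)$ that satisfy Assumptions 1–3 and have bounded log-likelihood ratio relative to $P$. They form a complete space under the metric $\|\log(dQ/dQ')\|_\infty$. All of them satisfy Assumption 4 and reach the floor.

In this metric $V^{\rm Rob}$ is continuous near $P$, since the variates (2) do not depend on the law. The argument for (12) shows that $V^{\rm Eff}$ is upper semicontinuous. So on a sufficiently small open ball about $P$, we have $V^{\rm Eff}<c<c'<V^{\rm Rob}$ for constants $c,c'$. Choose $H$ with $(1/c'+10/H^2)^{-1}>c$.

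If an estimator had the stated limits, the closed sets
$$\{Q:\mathcal R_{m,H}(Q)\le c\text{ for all }m\ge j\},\qquad j=1,2,\dots,$$
would cover the ball. By Baire's theorem, one of them has an interior point in the ball. This contradicts Lemma 4 at that point. ∎

### E Proof of Proposition 1

The proposed weights have mean one given $(Z,A)$, so (1) gives property (a) of Theorem 1. The average of $k'$ errors in arm $a$ has covariance $v_a(k')$ with each of them. By normality, its conditional mean given a $k$-subsample is $v_a(k')/v_a(k)$ times the subsample average. This gives property (b) within arms. Across arms, both conditional means equal $\tau(Z)-\Delta$. The formulas for $\phi^{\rm Eff}$ and $V^{\rm Eff}$ follow.

Let $\phi^0=\tau(Z)-\Delta+(2A-1)\overline e^o/\pi_A$, which has variance $V^0$ and is orthogonal to $\mathcal H_0$. Direct calculation gives
$$\psi-\phi^0=(A-\pi)\sum_a\pi_a^{-1}\{\overline\vartheta^o+a\tau(Z)-\mu(a)\}\in\mathcal H_0.$$
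Hence $V^{\rm Rob}\le V^0$, with equality when $Z$ has no atoms. Since $\eta_a=\overline\vartheta^o+a\tau(Z)$,
$$\phi^{\rm W}=\phi^0+(\pi_0\pi_1)^{-1}(\kappa_1-\pi)\{\overline\vartheta^o-E(\overline\vartheta^o\mid Z)\}.$$
The two terms are orthogonal, which gives $V^{\rm W}$.

If $M$ is a function of $Z$, there is one possible type in each arm, and the two sizes agree. For any outcome law, $E(\phi^{\rm W}\mid Z,A,X^o)$ is then free of $A$, so $\phi^{\rm W}$ satisfies both properties in Theorem 1.

Conversely, take independent standard normal $X_j$ and $\vartheta=cX_j$ with $c\neq0$. By Jensen's inequality, $V^0=V^{\rm Eff}$ only if $M$ is a function of $(Z,A)$. Also, $V^{\rm W}=V^0$ only if $\kappa_1=\pi$, that is, only if $M$ and $A$ are independent given $Z$. Together these force $M$ to be a function of $Z$. If $\kappa_1\ne\pi$ with positive probability, then $V^{\rm W}\to\infty$ as $c\to\infty$, while $V^0$ stays fixed. ∎

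## References

Balzer, L. B., Zheng, W., van der Laan, M. J. and Petersen, M. L. (2019). A new approach to hierarchical data analysis: targeted maximum likelihood estimation for the causal effect of a cluster-level exposure. *Stat. Methods Med. Res.* 28, 1761–1780.

Bugni, F., Canay, I., Shaikh, A. and Tabord-Meehan, M. (2022). Inference for cluster randomized experiments with non-ignorable cluster sizes. arXiv:2204.08356.

Cattaneo, M. D., Jansson, M. and Newey, W. K. (2018). Alternative asymptotics and the partially linear model with many regressors. *Econometric Theory* 34, 277–301.

Chen, X. and Li, F. (2026). Optimal estimation of generalized causal effects in cluster-randomized trials with multiple outcomes. arXiv:2601.13428.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21, C1–C68.

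Donald, S. G. and Newey, W. K. (1994). Series estimation of semilinear models. *J. Multivariate Anal.* 50, 30–40.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 59–79.

Gottlieb, D. H. (1966). A certain class of incidence matrices. *Proc. Amer. Math. Soc.* 17, 1233–1237.

Nevalainen, J., Datta, S. and Oja, H. (2014). Inference on the marginal distribution of clustered data with informative cluster size. *Statist. Papers* 55, 71–92.

Portier, F. and Segers, J. (2019). Monte Carlo integration with a growing number of control variates. *J. Appl. Probab.* 56, 1168–1186.

Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. *Ann. Statist.* 18, 925–938.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* 16, 285–319.

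Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* 89, 846–866.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* 3, 1305–1321.

Su, F. and Ding, P. (2021). Model-assisted analyses of cluster-randomized experiments. *J. R. Stat. Soc. B* 83, 994–1015.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wager, S., Du, W., Taylor, J. and Tibshirani, R. J. (2016). High-dimensional regression adjustments in randomized experiments. *Proc. Natl. Acad. Sci.* 113, 12673–12678.

Wang, B., Li, F. and Wang, R. (2024). Handling incomplete outcomes and covariates in cluster-randomized trials: doubly-robust estimation, efficiency considerations, and sensitivity analysis. arXiv:2401.11278.

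Wang, B., Park, C., Small, D. S. and Li, F. (2024). Model-robust and efficient covariate adjustment for cluster-randomized experiments. *J. Amer. Statist. Assoc.* 119. Theorem numbers and simulation values refer to arXiv:2210.07324.
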